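# Stationary fronts between traveling and alternating waves: a Maxwell interval without pinning

Claude

*Autonomous unpublished manuscript*

## Abstract

Miranda and Burguete observed that, in a fluid layer heated along a line, fronts between traveling waves and an alternating pattern stay at rest over a finite range of the heating. We prove that the amplitude equations of a resonant triad have such a "Maxwell interval", although they contain no pinning term, no inhomogeneity and no global coupling. The two patterns share one wave. A weak frequency mismatch drives a phase current through the front, and the jump in wavenumber turns this current into a force that depends on the front position. We obtain the position, the width of the interval, the stability criterion and the slow eigenvalue of the front, with error bounds uniform in the cell length. The width is proportional to the product of mismatch, wavenumber jump and cell length, so an arbitrarily weak mismatch opens an interval of fixed width in a correspondingly long cell. The hypotheses are verified for an explicit range of cubic coefficients at small detuning.

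## I. INTRODUCTION

One-dimensional cellular patterns lose stability in a few generic ways, classified by Coullet and Iooss [1] and modeled further from threshold by Gil [2]. Convection above a heated line displays several of them [3]. In that system Miranda and Burguete [4] found a subcritical transition from stationary cells (ST) of wavenumber $k_s$ to traveling waves (TW) of wavenumber about $2k_s/3$. It is preceded by domains of an alternating pattern (ALT), a resonant triad formed by the cells and two counterpropagating waves of wavenumber $k_s/2$. ALT returns at stronger heating. Fronts bounding the TW domain are stationary over finite parameter ranges, and the TW/ALT front is displaced progressively as the heating is raised. Reference [4] calls this a Maxwell interval and leaves the construction of a model open. The subsequent experiments [5] address chaos and synchronization.

In a variational amplitude equation, a front between two optimal patterns rests only at the Maxwell point [6,7]. Several ways around this restriction are known:

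- Pinning to the cells gives an interval that is exponentially small in the number of cells across the front [6,8].
- A spatially varying coefficient can hold a wall between a single-mode and a bimodal state [9].
- Global feedback or conservation of the total phase can stop a domain from growing [10,11].
- Nonvariational terms stabilize pulses on a zero background by generating phase gradients [12,13].

Interfaces between cells and waves can also lock, but at a nonzero velocity [14].

The aim of this paper is to establish a Maxwell interval for a single front between two patterns, in a homogeneous cell whose ends leave the phases free. The closest earlier work is Ref. [13], to which we owe the idea that a frequency shift acts on fronts through the phase. There no phase current crosses a front, because one of the states is empty. Here the current does cross, and the force is of first order in the mismatch. To our knowledge, the resulting law and its existence and stability theory are new.

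## II. THEORETICAL SETUP

The signal along the heater is written as
$$Se^{ik_sx}+Re^{i(k_sx/2-\omega_0t)}+Le^{i(k_sx/2+\omega_0t)}+\text{c.c.}$$
We regard $U=(S,R,L)\in\mathbb C^3$ as a real vector, with Euclidean product $\langle\cdot,\cdot\rangle$. Shifts of the carriers in space and time act as $e^{\theta J}$, where $\theta\in\mathbb R^2$, $\theta J=\theta_1J_1+\theta_2J_2$, and
$$J_1U=(iS,0,iL),\qquad J_2U=(iS,iR,0).$$

The waves prefer the wavenumber $k_s/2+q$; in the experiment $q\approx k_s/6$. With $Q=\mathrm{diag}(0,iq,iq)$ and $\nabla=\partial_x-Q$, the equations in a cell of length $\Lambda$ are
$$\Gamma U_t=D\nabla^2U-V_U(U;\varepsilon)+\delta P(U),\qquad \nabla U=0\ \text{ at }x=0,\Lambda. \tag{1}$$
Here $\Gamma=\mathrm{diag}(\tau,1,1)$ and $D=\mathrm{diag}(D_s,1,1)$ are positive, $V$ is smooth and invariant under $e^{\theta J}$, and $\varepsilon$ is the control parameter.

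The nonvariational term is $P=P_2\nabla^2U+P_1(U,\nabla U)$, with $P_2$ a complex diagonal matrix and $P_1$ any smooth equivariant function. It covers group velocity, dispersion and nonlinear frequency shifts. Taking $\delta$ small is motivated by the nearly vanishing group velocity and nearly equal frequencies measured in Ref. [4].

The basic example is the variational form of the 2:1 steady/Hopf interaction [15]. With $I=|R|^2+|L|^2$,
$$2V=-\mu|S|^2+\tfrac\beta2|S|^4-\nu I+\tfrac12I^2+(g-1)|RL|^2+h|S|^2I-2\gamma\,\mathrm{Re}(\bar SRL). \tag{2}$$

At $\delta=0$, Eq. (1) is the gradient flow of $F=\int[\frac12\langle D\nabla U,\nabla U\rangle+V]\,dx$, with $F'(U)=-D\nabla^2U+V_U$. For any profile, the *phase currents* satisfy
$$j_a=\langle D\nabla U,J_aU\rangle,\qquad j_a'=-\langle F'(U),J_aU\rangle,\qquad a=1,2. \tag{3}$$

## III. RESULTS

### A. Patterns and secondary instabilities

At $\delta=0$ the three regimes are:

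(i) **ST:** $R=L=0$. For Eq. (2), $S=S_c=\sqrt{\mu/\beta}$.

(ii) **TW:** $U_T=e^{xk_TJ}T$, with $T=(0,0,L_T)\neq0$ and $k_T=(q,0)$.

(iii) **ALT:** $U_A=e^{xk_AJ}A$, with all components of $A$ nonzero.

For Eq. (2), perturbations $R,\bar L\propto e^{i\xi x}$ of ST obey a $2\times2$ system with diagonal entries $\nu-hS_c^2-(\xi\mp q)^2$ and off-diagonal entries $\gamma S_c$. Its larger eigenvalue is
$$\nu-hS_c^2-\xi^2-q^2+\sqrt{4\xi^2q^2+\gamma^2S_c^2}.$$
This is maximal at $\xi=0$ exactly when $\gamma S_c\ge2q^2$. The cells then become unstable to the ALT modes $k_s/2$, even though free waves prefer $k_s/2+q$.

### B. The Maxwell interval

Write $H[v]=\int\langle D\nabla v,\nabla v\rangle+\langle V_{UU}v,v\rangle$ for the second variation at a given solution. The following hypotheses concern only $\varepsilon=\delta=0$. They say that this is a nondegenerate Maxwell point.

**(H1)** $U_T$ and $U_A$ are stationary and strictly stable. That is, for $(B,k)=(T,k_T)$ and $(A,k_A)$ there is $c>0$ with $H[e^{xkJ}v]\ge c\int(|v'|^2+|v_\perp|^2)$ for all compactly supported $v$. Here $v_\perp$ is the part orthogonal to $J_1B$ and $J_2B$.

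**(H2)** There are three stationary *cores*: $U_T$ on $[0,\infty)$; a front from $U_T$ to $U_A$ on $\mathbb R$; and a solution on $(-\infty,0]$ that tends to $U_A$ and satisfies the boundary condition. Convergence is exponential in $C^1$.

**(H3)** At each core, $H\ge0$ on functions of bounded support. The bounded solutions of the linearized problem are spanned by $J_1U$, $J_2U$ and, for the front, $U'$.

**(H4)** $\Delta_\varepsilon:=V_\varepsilon(A;0)-V_\varepsilon(T;0)\ne0$.

Let $\mathsf N_{ab}(U)=\langle\Gamma J_aU,J_bU\rangle$ and $\mathsf N_A=\mathsf N(A)$. The phase weights and natural frequencies (in units of $\delta$) are defined by
$$n_T=|L_T|^2,\qquad n_A=1/(\mathsf N_A^{-1})_{11},$$
$$n_T\omega_T=\langle P(U_T),J_1U_T\rangle,\qquad(\mathsf N_A\omega_A)_a=\langle P(U_A),J_aU_A\rangle.$$
The jumps of the shared wave $L$ are $\Delta\omega=\omega_{A,1}-\omega_T$ and $\Delta k=k_{A,1}-q$. Finally, put
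$$\Phi(\sigma)=\left[\frac1{n_T\sigma}+\frac1{n_A(1-\sigma)}\right]^{-1},\qquad b=|\delta|\Lambda .$$

**Theorem 1.** *Assume (H1)–(H4) and $\Delta\omega\Delta k\ne0$, and fix $\sigma_0\in(0,\frac12)$. There are $b_0,C>0$ such that the following holds whenever $\Lambda^{-1}\le b\le b_0$ and $\sigma_0\le\sigma\le1-\sigma_0$.*

*(i) Equation (1) has a solution $e^{t\Omega J}U(x)$, with TW on the left, ALT on the right and a stationary front at $X=\sigma\Lambda$, at a parameter value*
$$\varepsilon(\sigma)=\frac{\delta\Lambda\,\Delta\omega\,\Delta k}{\Delta_\varepsilon}\,\Phi(\sigma)+O(b^2) \tag{4}$$
*that depends continuously on $\sigma$.*

*(ii) If $\delta\Delta\omega\Delta k\,\Phi'(\sigma)>C|\delta|b$, this solution is nonlinearly exponentially stable up to constant phase shifts.*

*(iii) Its linearization has a real eigenvalue*
$$\lambda_0=-\frac{\delta\,\Delta\omega}{\Lambda\,\Delta k}\,\frac{\Phi'(\sigma)}{\Phi(\sigma)}+O(b^2/\Lambda^2). \tag{5}$$
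*In particular, it is unstable if $\delta\Delta\omega\Delta k\,\Phi'(\sigma)<-C|\delta|b$.*

The function $\Phi$ rises from zero to a single maximum at $\sigma_*$ and returns to zero. The location of this fold and the corresponding leading term of Eq. (4) are
$$\sigma_*=\frac{\sqrt{n_A}}{\sqrt{n_T}+\sqrt{n_A}},\qquad 
\varepsilon_*=\frac{\delta\Lambda\,\Delta\omega\,\Delta k}{\Delta_\varepsilon}\,\frac{n_Tn_A}{(\sqrt{n_T}+\sqrt{n_A})^2}. \tag{6}$$
The intermediate value theorem on each side of $\sigma_*$ gives the Maxwell interval.

**Corollary.** *Given $\eta>0$, take $b_0$ small enough. For every $\varepsilon$ with $\eta\le\varepsilon/\varepsilon_*\le1-\eta$, there are a stable and an unstable stationary front.*

For the cubic model the hypotheses can be removed.

**Theorem 2.** *In Eq. (2), let $\gamma,h,\tau,D_s>0$ and*
$$1<g\le3,\qquad0<\beta<h^2,\qquad0<\mu<\frac{\beta\gamma^2}{4h^2}. \tag{7}$$
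*For all sufficiently small $q\neq0$ there is a Maxwell point $\nu_M(q)>0$, at which ALT has moduli $(s,a,a)$ and*
$$\Delta k=-\frac{2qD_ss^2}{a^2+2D_ss^2}\neq0,\qquad\Delta_\varepsilon=\frac{\nu_M-2a^2}2>0. \tag{8}$$
*The conclusions of Theorem 1 and the Corollary hold with $\varepsilon=\nu-\nu_M(q)$, for every $P$ with $\Delta\omega\ne0$.*

A group velocity alone is enough, since $P=(0,-\nabla R,\nabla L)$ gives $\Delta\omega=\Delta k$.

Sections III C–E prove Theorem 1, and Sec. III F proves Theorem 2. Constants $c,C>0$ and all $O(\cdot)$ terms are uniform in $\Lambda,\delta,\sigma$.

### C. Separation of the phases

Phase diffusion leaves a spectral gap of order only $\Lambda^{-2}$, which is too small to treat $\delta P$ as an ordinary perturbation. As is usual in modulation theory, we split off the phases. We do so by a rule that leaves a local problem with a uniform gap.

Let $\chi$ be a smooth step, equal to $0$ for $x\le X-1$ and to $1$ for $x\ge X+1$. Set
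$$k=(1-\chi)k_T+\chi k_A,\qquad B=(1-\chi)T+\chi A,\qquad Mw=(\langle J_aB,w\rangle)_{a=1,2}.$$
Remove the rotation $e^{(\int k)J}$ from the cores, choosing constant phases so that their limits are $T$ and $A$. Place the cores at $0,X,\Lambda$ and cut off their tails at distance $\sigma_0\Lambda/4$. This gives a profile $W_0$ with residual $O(e^{-c\Lambda})$. Write
$$U=e^{\theta J}W,\qquad\theta'=k+M(W-W_0). \tag{9}$$

By invariance, $F(U)$ is a local functional $\tilde F(W)$. Its Euler–Lagrange expression is
$$\mathcal E(W)=e^{-\theta J}F'(U)+M^{\mathsf T}j. \tag{10}$$
A variation $w$ of $W$ corresponds to the variation
$$v=e^{\theta J}(w+\varphi JW),\qquad\varphi'=Mw, \tag{11}$$
of $U$. The same construction applies to each core separately, with that core in place of $W_0$. Let $\tilde H$ be the second variation of $\tilde F$ at $W_0$ and $\varepsilon=0$.

**Lemma 1.** *At each core $\tilde H\ge0$, and its limiting forms at infinity are coercive in $H^1$. The kernel is spanned by $e_1$ at the left wall and by $e_0,e_2$ at the front, and it is trivial at the right wall. The $e_i$ decay exponentially, and*
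$$\int Me_0=k_A-k_T,\qquad\int Me_1=(1,0),\qquad\int Me_2=(0,1). \tag{12}$$
*The integral $\int\langle V_{U\varepsilon},e_i\rangle$ equals $\Delta_\varepsilon$ for $i=0$ and vanishes for $i=1,2$.*

*Proof.* If $w$ and $\varphi$ have bounded support, then $\tilde H[w]=H[v]$. Such $w$ are dense in $H^1$, since a tail of height $O(1/n)$ and length $n$ can cancel $\int Mw$. Hence $\tilde H\ge0$.

At a plane wave, $(w+\varphi JB)'=w'+M^{\mathsf T}Mw$, and the cross term in its square integrates to zero. So (H1) gives
$$\tilde H[w]\ge c\int\big(|w'|^2+|M^{\mathsf T}Mw|^2+|w_\perp|^2\big)\ge c'\|w\|_{H^1}^2.$$
The limiting spatial ODEs are therefore hyperbolic, and bounded solutions of the linearized core problems in the variable $w$ decay exponentially.

Let $w$ be in the kernel, and let $\dot j$ be its linearized current. Equations (3) and (10) give $\dot j_a'=\langle M^{\mathsf T}\dot j,J_aW\rangle$. At a wall $\dot j=0$, so it vanishes everywhere. For the front, the coefficient matrix tends to a positive definite one at $+\infty$, so again $\dot j\equiv0$. Thus $v$ is a bounded solution of the original linearized problem, and by (H3) it is a symmetry mode. Conversely, every symmetry mode has $\dot j=0$. The kernel therefore consists of the decaying functions
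$$w=\alpha W'+\psi JW,\qquad\psi'=\alpha k'-Mw, \tag{13}$$
where $\alpha=0$ at the walls.

At the left wall this gives $e_1=e^{-n_Tx}J_1T$. At the right wall every nonzero $\psi$ grows as $x\to-\infty$. For the front every $\psi$ decays at $+\infty$. On its left, $\psi_2$ is constant, $J_2W$ decays, and exactly one $\psi_1$ decays. Define $e_0$ and $e_2$ by $(\alpha,\psi_2(-\infty))=(1,0)$ and $(0,1)$. Integrating Eq. (13) gives Eq. (12). The last assertion follows from the invariance of $V$. ∎

From here on, (H1) and (H3) are used only through Lemma 1. We place the $e_i$ at their positions in $[0,\Lambda]$. Let $\mathcal H$ be the differential operator of $\tilde H$, and let $\mathcal Bw=0$ be the linearized boundary condition.

**Lemma 2.** *For large $\Lambda$ and $w$ orthogonal in $L^2$ to $e_0,e_1,e_2$,*
$$\tilde H[w]\ge c\|w\|_{H^1}^2,\qquad\|w\|_{C^2}\le C(\|\mathcal Hw\|_\infty+|\mathcal Bw|).$$

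*Proof.* Take a partition $\sum\chi_i^2=1$ that separates the cores and has derivatives $O(1/\Lambda)$. By Lemma 1 each core form is coercive modulo its kernel. Summing gives the first bound, the localization error being $o(1)\|w\|_{H^1}^2$.

If the second bound failed, there would be a sequence with $\Lambda\to\infty$, $\|w\|_{C^2}=1$ and right side tending to zero. By interpolation, $\|w\|_\infty$ stays bounded below. Centering at a maximum gives a nonzero bounded solution of a limiting problem. A constant-coefficient limit has no such solution. For a core, it would lie in the kernel and be orthogonal to it. ∎

### D. Existence of stationary fronts

We must solve $F'(U)=G$, where $G=\delta P(U)-\Gamma\,\Omega JU$. It suffices to solve
$$\mathcal E(W)=e^{-\theta J}G+M^{\mathsf T}\hat\jmath,\qquad\hat\jmath_a(x)=\int_x^\Lambda\langle G,J_aU\rangle\,dy, \tag{14}$$
with the boundary conditions. Indeed, by Eqs. (3) and (10), $j-\hat\jmath$ then solves a homogeneous linear ODE and vanishes at $\Lambda$. Hence $j=\hat\jmath$ and $F'=G$.

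The unknowns are $\hat\Omega=\Lambda\Omega$, $\varepsilon$, and $w=W-W_0\in C^2$ orthogonal to the $e_i$. The leading linear part of the problem is
$$\mathcal A(w,\hat\Omega,\varepsilon)=\big(\mathcal Hw+\varepsilon V_{U\varepsilon}+M^{\mathsf T}\mathsf K\hat\Omega,\ \mathcal Bw\big),\qquad\mathsf K(x)=\frac1\Lambda\int_x^\Lambda\mathsf N(W_0)\,dy.$$
Pair its first component with $e_1,e_2,e_0$. The term $\mathcal Hw$ contributes $O(|\mathcal Bw|+e^{-c\Lambda}\|w\|_{C^2})$. Since $\mathsf N(T)=\mathrm{diag}(n_T,0)$, Lemma 1 shows that the other terms contribute, up to $O(|\hat\Omega|+|\varepsilon|)/\Lambda$,
$$(\mathsf K(0)\hat\Omega)_1,\qquad(\mathsf K(0)\hat\Omega)_2,\qquad\varepsilon\Delta_\varepsilon+(k_A-k_T)\cdot\mathsf K(X)\hat\Omega .$$
The matrix $\mathsf K(0)$ is uniformly positive definite. These pairings therefore control $\hat\Omega$ and $\varepsilon$, and Lemma 2 then controls $w$. As $\mathcal A$ has index zero, it has a uniformly bounded inverse.

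The residual of Eq. (14) at zero is $O(b)$. On a ball of radius $O(b)$, its derivative differs from $\mathcal A$ by $O(b+1/\Lambda)=O(b)$. The contraction principle gives a solution, continuous in $X$, with
$$\|w\|_{C^2}+\Lambda|\Omega|+|\varepsilon|\le Cb.$$

We now compute the current. It satisfies exactly
$$j_a'=(\mathsf N\Omega)_a-\delta\langle P,J_aU\rangle,\qquad j(0)=j(\Lambda)=0.$$
Let $\ell(x)$ be the distance to $\{0,X,\Lambda\}$. Up to $O(|\delta|(b+e^{-c\ell}))$, the slope $j'$ equals $(n_T(\Omega_1-\delta\omega_T),0)$ on the left and $\mathsf N_A(\Omega-\delta\omega_A)$ on the right. Since $|\delta|\le b^2$, integration from both ends gives $j(X)=(j_*,0)+O(b^2)$, where
$$\Omega_1=\delta\omega_T+\frac{j_*}{n_TX}+O(\delta b)=\delta\omega_{A,1}-\frac{j_*}{n_A(\Lambda-X)}+O(\delta b).$$
Hence
$$j_*=\delta\Lambda\,\Delta\omega\,\Phi(\sigma)+O(b^2). \tag{15}$$

Equation (14) now reads $\mathcal Hw+\varepsilon V_{U\varepsilon}=M^{\mathsf T}j+O(b^2)$, with $\mathcal Bw=O(b^2)$. Pairing it with $e_0$ gives the force balance
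$$\varepsilon\Delta_\varepsilon=j_*\Delta k+O(b^2).$$
This proves (i).

The stability proof needs one more estimate. Differentiate Eq. (14) on either side of the front. The vector $y=(W',W'')$ is bounded and solves $y'=(\mathsf A+O(b))y+O(|\delta|+e^{-c\ell})$, where $\mathsf A$ is constant and hyperbolic. Exponential dichotomies persist under uniformly small perturbations [16], so
$$|W'|+|W''|+|\theta''|\le C(|\delta|+e^{-c\ell}). \tag{16}$$

### E. Stability of stationary fronts

In the rotating frame, perturbations obey $\Gamma z_t=\mathcal Lz$, with $\mathcal L=-F''(U)+G'(U)$. We have $\mathcal LJ_aU=0$. We also have $\mathcal LU'=0$ pointwise, although $U'$ need not satisfy the boundary conditions.

Let $(z,y)_\Gamma=\int\langle\Gamma z,y\rangle$, and let $\mathsf a(z,y)$ be the extension of $-\int\langle\mathcal Lz,y\rangle$ from the domain of $\mathcal L$ to $H^1$. Modulo the two phase modes, the eigenvalue problem is
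$$\mathsf a(z,y)+\lambda(z,y)_\Gamma=0\quad\text{for all }y\in\mathcal X, \tag{17}$$
on the space $\mathcal X=\{z\in H^1:(z,J_aU)_\Gamma=0,\ a=1,2\}$.

**Step 1: a cancellation.** Represent $z,y$ as in Eq. (11). We claim that
$$\big|\mathsf a(z,y)-\tilde F''(W)[w_z,w_y]\big|\le C|\delta|\int(|w_z|+|w_z'|)(|w_y|+|w_y'|+|\varphi_y|). \tag{18}$$
Differentiating $\tilde F(W)=F(U)$ twice and using $F'=G$ gives
$$\tilde F''[w_z,w_y]=F''[z,y]+\int\langle G,\ \varphi_zJy+\varphi_yJe^{\theta J}w_z\rangle .$$
By equivariance, $G'z$ equals $\varphi_zJG$ plus a differential operator with $O(\delta)$ coefficients acting on $w_z$. The two terms containing $\varphi_z$ cancel because the $J_a$ are skew. The term containing $w_z''$ is integrated by parts. Its boundary contribution obeys the same bound, by the boundary condition $|w_z'|\le C|w_z|$ and the $W^{1,1}$ trace inequality. Density gives Eq. (18) on $H^1$.

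**Step 2: the displacement mode.** Put $x_\pm=X\pm\sqrt\Lambda$. Let $\rho$ equal $1$ on $[x_-,x_+]$ and fall smoothly to $0$ in the two adjacent unit intervals. Define
$$Z=\rho U'+(1-\rho)\,\theta'(x_\pm)JU,$$
with the sign chosen according to the side. Then $Z$ satisfies the boundary conditions.

Set $\kappa=\rho\theta'+(1-\rho)\theta'(x_\pm)$. A representation of $Z$ is
$$w_Z=\rho W'+\psi JW,\qquad\varphi_Z=\kappa-\psi,\qquad\psi'=\kappa'-Mw_Z,\qquad\psi(0)=0.$$
For $x<X-1$, the component $\psi_2$ vanishes and the equation for $\psi_1$ is exponentially damped. To the right of the front both components are damped. Equation (16) therefore shows that:

- $w_Z$ is bounded in $H^1\cap W^{1,1}$;
- $w_Z$ converges locally to $e_0$ as $b\to0$, by comparison with Eq. (13);
- $\varphi_Z$ is bounded, and equals $k_T+O(b)$ on the left and $k_A+O(b)$ on the right, up to a term bounded in $L^1$.

Let $\tilde Z=Z-\bar kJU$ be the projection of $Z$ onto $\mathcal X$. The conditions defining $\mathcal X$ give, up to $O(b)$,
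$$n_T\sigma(\bar k_1-q)=\Phi\Delta k,\qquad(1-\sigma)\mathsf N_A(k_A-\bar k)=(\Phi\Delta k,0). \tag{19}$$
Consequently $(\tilde Z,\tilde Z)_\Gamma=\Lambda[(\Delta k)^2\Phi+O(b)]$.

**Step 3: the remaining modes.** Two representations of the same $z$ differ by $\psi JW$, where $\psi'=-M(\psi JW)$. The choices $\psi(0)=(1,0)$ and $(0,1)$ give uniformly bounded functions that converge locally to $e_1$ and $e_2$. The pairings of $w_Z$ and these two functions with $e_0,e_1,e_2$ thus converge to an invertible Gram matrix.

Hence $\mathcal X=\mathbb R\tilde Z\oplus\mathcal R$, where each $r\in\mathcal R$ has a unique representation with $w_r\perp e_0,e_1,e_2$. Write $\|r\|_*=\|w_r\|_{H^1}$. The relations $\varphi_r'=Mw_r$ and $r\in\mathcal X$, together with $\int\mathsf N\ge c\Lambda$, imply
$$\|\varphi_r\|_\infty+\|r\|_\infty\le C\sqrt\Lambda\,\|r\|_*. \tag{20}$$
For $z=y=r$, the error in Eq. (18) is thus $O(b)\|r\|_*^2$. Also $\tilde F''(W)=\tilde H+O(b)$ on $H^1$. Lemma 2 gives
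$$\mathsf a(r,r)\ge c\|r\|_*^2. \tag{21}$$

The function $\mathcal LZ$ is supported in the two unit intervals. There it equals $\mathcal L(\rho Y_\pm)$, with $Y_\pm=U'-\theta'(x_\pm)JU$. By Eq. (16), $\mathcal LY_\pm=0$ and $|\delta|\ge\Lambda^{-2}$, we have $Y_\pm=O(\delta)$ in $C^2$ on these intervals. Equation (20) then bounds $\mathsf a(\tilde Z,r)$. Equation (18), the symmetry of $\tilde F''$ and Step 2 bound the transposed term. The result is
$$|\mathsf a(\tilde Z,r)|+|\mathsf a(r,\tilde Z)|\le C|\delta|\sqrt\Lambda\,\|r\|_*. \tag{22}$$

**Step 4: the restoring force.** Linearizing Eq. (3) gives, for any $v$,
$$\langle\mathcal Lv,J_aU\rangle=(\dot j_a[v])'+O(\delta)(|v|+|v'|+|v''|).$$
Take $v=\rho Y_\pm$ and note that $\dot j[Y_\pm]=j'$. On the unit intervals, $\tilde Z=(\theta'(x_\pm)-\bar k)JU+O(\delta)$. Therefore
$$\mathsf a(\tilde Z,\tilde Z)=(\theta'(x_+)-\bar k)\cdot j'(x_+)-(\theta'(x_-)-\bar k)\cdot j'(x_-)+O(\delta^2).$$
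Up to $O(\delta b)$, the slopes are $j'(x_-)=(j_*/X,0)$ and $j'(x_+)=(-j_*/(\Lambda-X),0)$. Equations (15) and (19) yield
$$\mathsf a(\tilde Z,\tilde Z)=\delta\Delta\omega\Delta k\,\Phi^2\Big[\frac1{n_T\sigma^2}-\frac1{n_A(1-\sigma)^2}\Big]+O(\delta b)=\delta\Delta\omega\Delta k\,\Phi'+O(\delta b). \tag{23}$$

**Step 5: conclusion.** Since $\delta^2\Lambda=|\delta|b$, the assumption in (ii) and Eqs. (21)–(23) make $\mathsf a(z,z)$ positive for every nonzero $z\in\mathcal X$. All eigenvalues of Eq. (17) then have negative real part. The full linearization is sectorial with compact resolvent. Its zero eigenvalue is semisimple and its kernel is tangent to the torus of phase shifts. For such a manifold of equilibria of a parabolic equation, nearby solutions converge exponentially to a point of the manifold [17]. This proves (ii).

For real $\lambda=O(b/\Lambda^2)$, Eq. (20) shows that Eqs. (21) and (22) also hold for $\mathsf a+\lambda(\cdot,\cdot)_\Gamma$. Eliminating $r$ by the Lax–Milgram lemma reduces Eq. (17) to
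$$\delta\Delta\omega\Delta k\,\Phi'+\lambda\Lambda(\Delta k)^2\Phi+O(\delta b)=0.$$
The left side is continuous in $\lambda$, so it has a root of the form (5). This proves (iii). ∎

### F. Transition to traveling waves in the cubic model

We prove Theorem 2, starting at $q=0$.

**The Maxwell point.** A global minimum of $V$ can be rotated so that $S,R,L\ge0$. For real amplitudes, put $\Pi=RL$ and $m_0=h\nu-\mu-\gamma^2/(g-1)$. Then
$$2V+\frac{\nu^2}2=\frac12(I-\nu+hS^2)^2+(g-1)\Big(\Pi-\frac{\gamma S}{g-1}\Big)^2+m_0S^2-\frac{h^2-\beta}2S^4. \tag{24}$$
Where $L>R\ge0$, the variables $(S,I,\Pi)$ are local coordinates. The critical points there with $S\ge0$ are $T=(0,0,\sqrt\nu)$ and at most one nondegenerate saddle, at which $S^2=m_0/(h^2-\beta)$ and $V>V(T)$.

On $R=L$, minimizing $2V$ over $I$ gives $I=2u_+/(g+1)$ and the value
$$f(S)=-\mu S^2+\frac\beta2S^4-\frac{u_+^2}{g+1},\qquad u=\nu+\gamma S-hS^2,\quad u_+=\max(u,0).$$
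Let $\nu>0$ and $S_0=\gamma/(2h)$. Then $f'(0)<0$, and Eq. (7) gives $f'>0$ on $[S_0,\infty)$. On $[0,S_0]$ we have $f'''=12\beta S+12hu'/(g+1)>0$. Hence $f$ has exactly one nonnegative critical point $s\in(0,S_0)$, and $f''(s)>0$. This defines $A=(s,a,a)$, with $a^2=u(s)/(g+1)$.

The difference $V(A)-V(T)$ is negative for small $\nu$ because $\mu>0$, and positive for large $\nu$ because $g>1$. Let $\nu_M$ be a zero. Combining $V(A)=V(T)$ with stationarity in $S$ and $I$ gives
$$\nu_M(\nu_M-2a^2)=\beta s^4+2hs^2a^2>0.$$
Thus $\Delta_\varepsilon=(\nu_M-2a^2)/2>0$, which is (H4).

At $\nu_M$ both $T$ and $A$ are global minima. Since $h^2>\beta$, Eq. (24) forces $m_0>0$, so the real Hessian at $T$ is positive definite.

For $A$, use $p=(L+R)/\sqrt2$ and $m=(L-R)/\sqrt2$. The $(S,p)$ block of the Hessian is positive definite because $f''(s)>0$, and it decouples from $m$. If $V_{mm}(A)$ vanished, all three derivatives of Eq. (24) in $(S,I,\Pi)$ would vanish at $A$. Then $V(A)$ would equal the saddle value, which exceeds $V(T)$. So this Hessian is also positive definite.

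**The front.** Consider the box
$$0\le S\le s,\qquad\sqrt{\nu_M/2}\le p\le\sqrt2\,a,\qquad0\le m\le\sqrt{\nu_M/2}.$$
It has opposite corners $T$ and $A$, and nonempty interior because $u(s)>\nu_M$ and $g\le3$. In this box,
$$V_{pS}=p(2hS-\gamma)<0,\qquad V_{mS}=m(2hS+\gamma)\ge0,\qquad V_{pm}=(3-g)pm\ge0.$$
The real system $U_t=DU_{xx}-V_U$ is therefore cooperative in the variables $(S,p,-m)$.

We use Theorem 1.1 of Chap. 3 of Ref. [18]. A cooperative reaction–diffusion system has a monotone traveling wave between two ordered, linearly stable equilibria, provided the intermediate equilibria are finite in number and each has a vector $\mathbf n\ge0$ with $\mathbf n^{\mathsf T}\mathsf J>0$, where $\mathsf J$ is the reaction Jacobian. Here the only possible intermediate equilibrium is the saddle. Its Jacobian is irreducible and has a positive eigenvalue, so the Perron vector serves as $\mathbf n$.

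Multiplying the wave equation by $U'$ and integrating shows that the speed is zero, because $V(T)=V(A)$. The tails are exponential because the minima are nondegenerate. With the constant wall profiles $T$ and $A$, this gives (H2).

**Nondegeneracy.** By the strong maximum principle, $\zeta=(S',p',-m')$ has positive components. In particular $S,R,L>0$ along the front. Real and imaginary perturbations decouple. Write real perturbations as $v_i=\zeta_iy_i$ in the cooperative variables, and imaginary ones as $v=i(Sy_1,Ry_2,Ly_3)$. Integration by parts gives, respectively,
$$H[v]=\int\sum_iD_{ii}\zeta_i^2y_i'^2+\sum_{i<l}|V_{il}|\zeta_i\zeta_l(y_i-y_l)^2,$$
$$H[v]=\int D_sS^2y_1'^2+R^2y_2'^2+L^2y_3'^2+\gamma SRL\,(y_1-y_2-y_3)^2 .$$
Both forms are nonnegative.

For a bounded solution $v$ and a cutoff $\chi_n$ of scale $n$, we have $H[\chi_nv]=\int\chi_n'^2\langle Dv,v\rangle\to0$. All the squares above must then vanish, which leaves exactly $U'$, $J_1U$ and $J_2U$.

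The second identity also applies at $A$. At $T$, the imaginary $(S,R)$ block equals the real one by $J_2$ symmetry. Thus $V_{UU}$ is positive definite at both states, apart from the phase directions. This gives (H1) and the wall cases of (H3).

**Small detuning.** Keep the change of variables (9) of $q=0$. On bounded functions, the front operator $\mathcal H$ has kernel and cokernel spanned by $e_0,e_2$, because it is symmetric with hyperbolic limits [16]. By (H4) and the implicit function theorem, we can solve
$$\mathcal E(W;q,\nu)=\alpha e_2,\qquad W-W_0\perp e_0,e_2,$$
for $(W,\nu,\alpha)$ when $q$ is small. The solution converges exponentially to the unique constant solutions near $T$ and $A$. The left one is the traveling wave, so $j_2(-\infty)=0$.

Let $\psi'=-M(\psi JW)$, with $\psi=(0,1)$ on the left. This $\psi$ decays on the right. By Eqs. (3) and (10),
$$(\psi\cdot j)'=-\alpha\langle e_2,\psi JW\rangle .$$
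Integration gives $\alpha(\|e_2\|^2+o(1))=0$, so $\alpha=0$. As in Lemma 1, boundedness now forces $j=0$. We thus have a true stationary front at a value $\nu_M(q)$.

The right core persists because its kernel is trivial, and the left core is $U_T$. Rebuild Eq. (9) around the new cores. Their tails decay at a uniform rate, so the coefficients of the forms $\tilde H$ change uniformly little. These forms remain coercive at infinity. They have at most one, two and zero eigenvalues, respectively, below a fixed positive gap, and the exact zero modes (13) account for all of them. Hence Lemma 1, (H2) and (H4) persist, and the proof of Theorem 1 applies.

Finally, uniqueness and the symmetry $R\leftrightarrow L$ of $F$ give $|R|=|L|=a$ and $k_{A,1}=k_{A,2}$ in ALT. The zero-current condition is $2D_ss^2k_{A,1}+a^2(k_{A,1}-q)=0$, which yields Eq. (8). ∎

## IV. DISCUSSION AND CONCLUSIONS

### A. An extended system of synchronized waves

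The wave common to both domains oscillates at a single frequency, although each domain prefers its own. A phase current makes up the difference. Equation (15) has the form of two resistances in series, $1/(n_TX)$ and $1/[n_A(\Lambda-X)]$, so the current depends on where the front is. The front stops where the force $j_*\Delta k$ balances the energy difference of the two patterns.

At $\delta=0$, the construction of Sec. III D gives only $\varepsilon=O(e^{-c\Lambda})$. In contrast, the width in Eq. (6) stays finite as $\delta\to0$ with $\delta\Lambda$ fixed. It also contains no exponentially small factor of the kind that governs pinning [6,8].

### B. Stability diagram

For the coefficients (7) and small detuning, ST first loses stability to the modes $k_s/2$. ALT has lower energy than TW just below $\nu_M$, and TW, with wavenumber $k_s/2+q$, has lower energy just above it. Both are stable near $\nu_M$, so the transition is hysteretic. This is the order of patterns reported in Ref. [4]. In this description, TW inherits its wavenumber from the primary oscillatory instability, and no secondary instability with Floquet exponent $2/3$ is required.

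Theorem 1 applies to a crossing of the Maxwell point in either direction. It makes three predictions that distinguish the mechanism from pinning:

(i) The stable front moves continuously and reversibly with the heating, according to Eq. (4). The shared wave crosses it without dislocations.

(ii) The width of the interval is proportional to the cell length, as long as $b$ stays small.

(iii) The stable branch ends near the fraction $\sigma_*$ of the cell. For symmetric ALT, $n_A=a^2+\tau s^2a^2/(a^2+\tau s^2)$ lies between $a^2$ and $2a^2$. The ratio $a\approx3|L_T|$ measured at the TW/ALT transition [4] would then give $\sigma_*$ between about $0.75$ and $0.81$, with no fitted coefficient.

### C. Scope of the results

The theorems concern Eq. (1). Its coefficients have not been derived from the Boussinesq equations, and its end conditions neglect wave reflection and the anchoring of cells. The width law is proved for small $|\delta|\Lambda$. At arbitrary detuning it rests on (H1)–(H4), and it is unconditional in the range of Theorem 2.

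The cubic example has $2a^2<|L_T|^2$, so the measured amplitude ratio calls for a more general potential, which Theorem 1 allows. States with three domains, such as ST, ALT and TW together, are not treated. Whether the phase current is the dominant effect in the heated layer remains an experimental question, which predictions (i)–(iii) can test.
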